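\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\bq}{\mathsf{q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
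\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\setcounter{tocdepth}{1}
\title{The reciprocity law for the derived Hecke algebra, without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venkatesh showed, under hypotheses on Galois representations, that the tempered
cohomology of an arithmetic group is free over an exterior algebra of derived
Hecke operators, and that these operators are indexed by the dual of a Selmer
group. We give a short proof that uses neither patching nor deformation rings.

The theorem follows from one anticommutation relation, obtained by a first-order
computation at a single auxiliary level. The result is also sharper: the
reciprocity law modulo $p^n$ holds at every Taylor--Wiles prime congruent to $1$
modulo $p^n$.
\end{abstract}

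\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be an arithmetic manifold for a split, simply connected, semisimple
$\Q$-group $\G$. A tempered Hecke eigensystem contributes to the cohomology of $Y$
in a range of degrees $[\bq,\bq+\delta]$. In \cite{V}, Venkatesh accounts for this
by means of derived Hecke operators, and relates these operators to Galois
cohomology. Our purpose is to give a simpler proof of his main theorem.

\subsection{The reciprocity law}
Let $H=H^*(Y,\Z_p)_{\fm}$ be the part of cohomology belonging to the eigensystem,
and $\rho$ the associated Galois representation. Put
\[
L=H^1_f(\Z[\tfrac1S],\Ad^*\rho(1)),\qquad \V=\Hom(L,\Z_p).
\]
Take a Taylor--Wiles prime $q\equiv 1$ modulo $p^n$ and a homomorphism
$\alpha:\A(\F_q)\to\Z/p^n$, where $\A$ is a maximal split torus. To these one
attaches an operator $\iota_{q,n}(\alpha)$ of degree $+1$ on $H/p^n$, and an element
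$f_{q,n}(\alpha)\in\V/p^n$. The first is defined by cup product with $\alpha$ at
Iwahori level, the second by local duality at $q$.

Theorem 8.5 of \cite{V} says that $\V$ acts on $H$ in such a way that
$f_{q,n}(\alpha)$ acts as $\iota_{q,n}(\alpha)$, provided that $q\equiv1$ modulo
$p^{a(n)}$ for a certain inexplicit function $a$. Theorem 7.6 there says that the
derived Hecke algebra generates $H$ from $H^{\bq}$. Both theorems are conditional
on the existence and local properties of Galois representations.

Under the same assumptions, recalled in \S\ref{sec:setup}, our Theorem \ref{main}
proves both statements, with $a(n)=n$.

\subsection{Explication: a Clifford relation}
We shall produce, for each $\beta\in L$, an operator $h_\beta$ of degree $-1$ on
$H/p^n$ such that
\begin{equation}\label{introclifford}
h_\beta\,\iota_{q,n}(\alpha)+\iota_{q,n}(\alpha)\,h_\beta=f_{q,n}(\alpha)(\beta)
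\end{equation}
for all $\alpha$ and all $q$ in any prescribed finite set $Q$ of Taylor--Wiles primes.

Here is how. The class $\beta$ determines a diamond operator $\tau$ at level $Q$.
Because the local invariants of a Brauer class sum to zero, $\tau-1$ vanishes to
second order in the Hecke algebra. Hence multiplication by $\tau-1$ on the cochain
complex is null-homotopic, up to second-order terms. The operator $h_\beta$ is the
constant term of the homotopy. The linear term of the differential is cup
product, so the linear term of the homotopy formula is \eqref{introclifford}.

A nonzero graded module with $d$ creation operators and $d$ dual annihilation
operators occupies at least $d+1$ degrees. If it occupies no more, it is free over
the creation operators on its bottom degree. In our case $d=\rank L\geq\delta$, and
only $\delta+1$ degrees are available. The theorem follows.

\subsection{Further discussion}
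The proof in \cite{V} patches complexes along a sequence of sets of primes,
following Calegari--Geraghty \cite{CG} and Khare--Thorne \cite{KT}. It uses the
resulting $R=T$ theorem, computes $\Ext$-groups over the patched rings, and matches
their tangent spaces with $\V$. It then patches again to compare different
sequences. These steps all disappear here. We also need no derived Iwahori--Hecke
algebra and no torus localization. The derived Satake map enters only to check
that our $\iota_{q,n}$ is the operator defined in \cite{V}.

Several ingredients come from earlier work.
\begin{itemize}
\item[(a)] The closest precedent is the work on freeness without patching by
Brochard \cite{Br} and Brochard--Iyengar--Khare \cite{BIK}; see \cite[\S2]{I} for a
survey. Under a complete intersection hypothesis, \cite{BIK} shows that a short
complex with a derived ring action has free bottom homology and the ranks of a sum
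of Koszul complexes. The idea that homotopies force a Koszul shape on a short
complex should be credited to them, and Lemma \ref{fock} is a standard kind of
statement about Clifford modules. What we add is the indexing of the homotopies by
Selmer classes. This is what yields the reciprocity law, and it requires no
knowledge of a deformation ring.
\item[(b)] A relation of the shape \eqref{introclifford}, between the derived Hecke
algebra and the derived deformation ring, is proved by Galatius and Venkatesh
\cite[\S15]{GV}; see also \cite{F}. There it is deduced from patching, whereas here
it is the starting point. Molin's recent construction of an action in
characteristic zero \cite{Mo} also uses patching.
\item[(c)] That derived Hecke operators are Koszul dual to diamond operators is
explained in \cite[\S1.4]{V}. The use of the Iwahori--Hecke algebra at $q\equiv1$
follows \cite{KT} and \cite{V}. The Galois cohomology arguments go back to Wiles
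\cite{W}.
\end{itemize}

\subsection{Notation}
Throughout, $k=\F_p$ and $\Lambda=\Z/p^n$, and $\Lambda[\eps]$ is the ring of dual
numbers. Let $\A\subset\mathbf{B}$ be a maximal split torus and a Borel subgroup of
$\G$, with Weyl group $W$. Let $G^\vee\supset T^\vee$ be the dual group, which is
adjoint, and the dual torus, with Lie algebras $\fg\supset\ft$ over $\Z$. Put
$X_*=X_*(\A)=X^*(T^\vee)$, so that $\Lambda[X_*]$ is the ring of functions on
$T^\vee_\Lambda$. Let $\Phi^+$ be the set of positive roots. We write $G^+\subset
G^\vee(k)$ for the image of the $k$-points of the simply connected cover.

We fix a base level $K_0=\prod K_v$ and let $Y=Y(K_0)$, regarded as an orbifold. Put
$\delta=\rank\G(\R)-\rank K_\infty$ and $2\bq+\delta=\dim Y$. The set $S$ consists of $p$
and the primes where $K_0$ is not hyperspecial.

Sign conventions for class field theory, deck transformations and connecting maps
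are fixed once and for all. Changing them introduces a sign independent of $q$ and
$n$, which does not affect the theorem.

\section{Derived Hecke operators and the Iwahori--Hecke algebra}\label{sec:local}

In this section we recall the derived Hecke operators and rewrite them at Iwahori
level. We fix a prime $q\notin S$ with $q\equiv1$ modulo $p^n$. Cohomology has
coefficients in $\Lambda$.

\subsection{Derived Hecke operators}\label{dho}
Write $K=K_q$, and take $\A\subset\mathbf{B}$ in good position with respect to $K$. We
identify $\lambda\in X_*$ with $\lambda(q)\in\A(\Q_q)$ and put
$K_\lambda=K\cap\lambda K\lambda^{-1}$. The derived Hecke algebra at $q$ is the
$\Ext$-algebra of the smooth representation $\Lambda[\G(\Q_q)/K]$. Additively it is
$\bigoplus_{\lambda\in X_*/W}H^*(K_\lambda)$. A class $\alpha\in H^*(K_\lambda)$ pulls back
to the arithmetic manifold with level $K_\lambda$ at $q$, and acts on $H^*(Y)$ by
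\begin{equation}\label{Tdef}
T_{q,\lambda,\alpha}\,x=\mathrm{pr}_*(\alpha\cup[\lambda]^*x).
\end{equation}
Here $\mathrm{pr}$ is the natural map from that manifold to $Y$, and $[\lambda]$ is
right translation by $\lambda$. This is the double coset model of
\cite[\S2.4, \S2.10]{V}, and we take it as the definition of the action.

Let $A_n\subset\End\,H^*(Y,\Z/p^n)$ be the algebra generated by the operators
\eqref{Tdef}, for all $q\notin S$ with $q\equiv1$ modulo $p^n$. The \emph{strict global
derived Hecke algebra} is the algebra of endomorphisms of $H^*(Y,\Z_p)$ generated by
the usual Hecke operators and the limits of compatible sequences of elements of
the $A_n$ \cite[\S2.14]{V}.

\subsection{The Iwahori--Hecke algebra}\label{iwahori}
Let $I\subset K$ be the Iwahori subgroup and $\pi:Y_0(q)\to Y$ the corresponding
covering. Since $q=1$ in $\Lambda$, two classical results take the following form.
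\begin{itemize}
\item[(i)] (Iwahori--Matsumoto \cite{IM}.) The operators $[IxI]$ define an action of
the group $X_*\rtimes W$ on $H^*(Y_0(q))$.
\item[(ii)] (Bernstein; see \cite[\S4.6]{HKP}.) If $T$ is a spherical Hecke operator
at $q$ with Satake transform $z\in\Lambda[X_*]^W$, then $\pi^*T=z\,\pi^*$.
\end{itemize}
The Bruhat decomposition gives $\pi^*\pi_*=\mathrm{N}_q:=\sum_{w\in W}w$, and
$\pi_*\pi^*=[K:I]=|W|$. So if $p\nmid|W|$, then $\pi^*$ identifies $H^*(Y)$ with
$H^*(Y_0(q))^W$.

Put
\[
T_q=\A(\F_q)/p^n,\qquad E_q=\Hom(T_q,\Lambda)=H^1(T_q,\Lambda).
\]
Each of the groups $I$, $I_\lambda:=I\cap\lambda I\lambda^{-1}$ and, for regular
$\lambda$, $K_\lambda$, is the semidirect product of $\A(\F_q)\subset\A(\Z_q)$ with a
normal pro-$q$ subgroup. Hence $\alpha\in E_q$ extends uniquely to a homomorphism on
each of them. We keep the name $\alpha$ for all the resulting cohomology classes.

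\begin{lemma}\label{Tformula}
For $\alpha\in E_q$, cup product with $\alpha$ on $H^*(Y_0(q))$ commutes with $X_*$.
For regular $\lambda$ we have
$T_{q,\lambda,\alpha}\,x=\pi_*(\alpha\cup\lambda\pi^*x)$.
\end{lemma}

\begin{proof}
The element $\lambda$ acts by $[\lambda]^*$ followed by push-forward from level
$I_\lambda$ to level $I$. The two pullbacks of $\alpha$ to $I_\lambda$ agree on
$\A(\F_q)$, so they are equal. The projection formula gives the first claim. It also
shows that $\pi_*(\alpha\cup\lambda\pi^*x)$ is the push-forward of
$\alpha\cup[\lambda]^*x$ from level $I_\lambda$ to $Y$. This class is pulled back from
level $K_\lambda$, so we obtain $[K_\lambda:I_\lambda]\,T_{q,\lambda,\alpha}\,x$. The index
is a power of $q$, hence equal to $1$ in $\Lambda$.
\end{proof}

\section{Setup}\label{sec:setup}

We now list the assumptions, which are those of \cite[\S6]{V}, and compare
cohomology at base level and at auxiliary level.

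\subsection{Assumptions at base level}\label{assumptions}
Let $\TT$ be the $\Z_p$-algebra of Hecke operators for $Y$ away from $S$. Let $\fm$ be
the maximal ideal attached to a tempered cuspidal representation that contributes
to the cohomology of $Y$. Thus $H:=H^*(Y,\Z_p)_\fm$ is nonzero.
\begin{itemize}
\item[(A)] We have $p>5$ and $p\nmid|W|$, and $K_p$ is hyperspecial. The group
$H^*(Y,\Z_p)$ is torsion-free, $\TT_\fm=\Z_p$, and $H^j=0$ for
$j\notin[\bq,\bq+\delta]$.
\item[(B)] There is a representation $\rho:G_\Q\to G^\vee(\Z_p)$, unramified outside
$S$, that \emph{matches the Hecke operators}: for $v\notin S$, the trace of
$\rho(\Frob_v)$ in each algebraic representation of $G^\vee$ is the image of the
corresponding Hecke operator. Writing $\rhobar$ and $\rho_n$ for its reductions
modulo $p$ and $p^n$:
\begin{itemize}
\item[-] $\rhobar(\Gamma)\supset G^+$, where $\Gamma=G_{\Q(\zeta_{p^\infty})}$;
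\item[-] $\Ad\rho$ is crystalline at $p$, with weights in
$[-\frac{p-3}{2},\frac{p-3}{2}]$;
\item[-] $H^0(\Q_v,\Ad\rhobar)=H^2(\Q_v,\Ad\rhobar)=0$ for $v\in S$.
\end{itemize}
\end{itemize}
By (A), we have $H/p^n=H^*(Y,\Lambda)_\fm$, and this is a free $\Lambda$-module.

\subsection{Taylor--Wiles primes}\label{TW}
A \emph{Taylor--Wiles prime of level $n$} is a prime $q\notin S$, with $q\equiv1$ modulo
$p^n$, together with a strongly regular element $\bar t_q\in T^\vee(k)$ conjugate to
$\rhobar(\Frob_q)$. Strongly regular means that the centralizer is $T^\vee$. By Hensel's
lemma $\rho(\Frob_q)=g\,t_q\,g^{-1}$ for a unique $t_q\in T^\vee(\Z_p)$ lifting $\bar t_q$,
with $g\in G^\vee(\Z_p)$ unique up to $T^\vee(\Z_p)$. The same uniqueness holds over
$\Lambda$. So there is a canonical isomorphism
\[
j_q=\Ad(g):\ \ft\otimes\Lambda\xrightarrow{\ \sim\ }(\Ad\rho_n)^{\Frob_q}.
\]

As in \cite{V}, it is understood that Taylor--Wiles primes of every level exist.
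This follows from (B) once $p$ is large in terms of $\G$. It is implicit in the
statement of \cite[Theorem 8.5]{V}, whose uniqueness assertion would otherwise
fail for $\delta>0$.

A \emph{datum} of level $n$ is a finite set $Q$ of Taylor--Wiles primes of level $n$,
with distinct underlying primes. Put $T_Q=\prod_{q\in Q}T_q$ and
$E_Q=\bigoplus_{q\in Q}E_q=\Hom(T_Q,\Lambda)$. Let $Y_0(Q)$ have Iwahori level at each
$q\in Q$, and let $Y_1^*(Q)\to Y_0(Q)$ be the natural covering with group $T_Q$.

\subsection{The operators $\iota_{q,n}$}\label{iota}
Let $q$ be a Taylor--Wiles prime of level $n$. The completion of $\Lambda[X_*]$ along
the orbit $W\bar t_q$ is a product of local rings, which $W$ permutes simply
transitively. Let $\Theta_q$ be the idempotent of the factor at $\bar t_q$. On a finite
$\Lambda[X_*]$-module it acts as the projector onto the generalized
$\bar t_q$-eigenspace.

For $\alpha\in E_q$, the element $\iota_{q,n}(\alpha)$ of the completed derived Hecke
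algebra is defined in \cite[\S8.17]{V} as the one whose Satake transform is
$\sum_w w\Theta_q\otimes w\alpha$. That transform is defined by restriction to the
torus, so for regular $\lambda$ it sends $T_{q,\lambda,\alpha}$ to
$\sum_w w\lambda\otimes w\alpha$. Now $\Theta_q$ is a limit of finite sums
$\sum c_\lambda\lambda$. We may take each $\lambda$ regular, because $X_*$ has finite
image in every finite quotient ring of $\Lambda[X_*]$. Then $\iota_{q,n}(\alpha)$ is the
limit of the sums $\sum c_\lambda T_{q,\lambda,\alpha}$.

For $x\in H/p^n$, the $\Lambda[X_*]$-module generated by $\pi^*x$ is supported on
$W\bar t_q$, by \S\ref{iwahori}(ii) and (B). Lemma \ref{Tformula} therefore gives
\begin{equation}\label{iotaformula}
\iota_{q,n}(\alpha)\,x=\pi_*(\alpha\cup\Theta_q\pi^*x).
\end{equation}
This operator is the restriction to $H/p^n$ of an element of $A_n$, namely any
sufficiently good approximating sum. From now on \eqref{iotaformula} can serve as
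the definition. We write $\iota_Q$ for the sum of the maps $\iota_{q,n}$, defined on
$E_Q$.

For a datum $Q$, localize $H^*(Y_0(Q),\Lambda)$ at the ideal induced by $\fm$ in the
Hecke algebra away from $S\cup Q$, and apply $\Theta_Q=\prod_{q\in Q}\Theta_q$. Call the
result $H_Q$. We now write $\pi$ for the map $Y_0(Q)\to Y$.

\begin{lemma}\label{level}
The map $\Theta_Q\pi^*:H/p^n\to H_Q$ is an isomorphism, with inverse $\pi_*$. It
carries $\iota_Q(\alpha)$ to cup product with $\alpha$, for all $\alpha\in E_Q$. An
element $\lambda$ of the copy of $X_*$ at $q$ acts on $H_Q$ by the scalar
$\lambda(t_q)$.
\end{lemma}

\begin{proof}
Let $M$ be the localization of $H^*(Y_0(Q),\Lambda)$ at $\fm$, where the spherical Hecke
algebra at $q\in Q$ acts as $\Lambda[X_*]^W$. By \S\ref{iwahori}, $\pi^*$ identifies
$H/p^n$ with the $W^Q$-invariants of $M$. The generalized eigenspace decomposition is
$M=\bigoplus_{w\in W^Q}wH_Q$. So projection from the invariants to $H_Q$ is bijective,
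with inverse $\prod_q\mathrm{N}_q=\pi^*\pi_*$.

Let $\alpha\in E_q$. Cup product with $\alpha$ commutes with Hecke operators at primes
other than $q$, since these lift to the covering that defines $\alpha$. With Lemma
\ref{Tformula}, this shows that it preserves $H_Q$. For $y=\pi^*x$ and $q'\in Q$ we have
$\mathrm{N}_{q'}\Theta_{q'}y=\sum_w w\Theta_{q'}w^{-1}y=y$. Using this for each $q'\neq q$,
we find
\[
\pi^*\pi_*(\alpha\cup\Theta_Qy)=\mathrm{N}_q(\alpha\cup\Theta_qy)
=\pi^*\iota_{q,n}(\alpha)\,x .
\]

Finally, let $\Theta'\in\Lambda[X_*]$ be sufficiently close to $\Theta_q$. Then $\lambda$
acts on $H_Q$ in the same way as $z=\sum_w w(\lambda\Theta')\in\Lambda[X_*]^W$. By
\S\ref{iwahori}(ii), (A) and (B), $z$ acts by the scalar $z(t_q)=\lambda(t_q)$.
\end{proof}

\subsection{Assumptions about Galois representations at level $Q$}\label{assumptionC}
Let $\fa\subset\Lambda[T_Q]$ be the augmentation ideal. Consider the cochain complex
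of $Y_0(Q)$ with coefficients in the local system $\Lambda[T_Q]$, that is, the
$\Lambda[T_Q]$-dual of the chain complex of $Y_1^*(Q)$. It is a perfect
complex.\footnote{The isotropy groups of $Y$ have order prime to $p$. Indeed, an
element of order $p$ in an arithmetic group produces $p$-torsion in its integral
cohomology, which (A) excludes.}

The Hecke operators away from $S\cup Q$, and the $U$-operators at $q\in Q$ attached to
dominant $\lambda\in X_*$, act on it as commuting endomorphisms in the derived
category of $\Lambda[T_Q]$-modules. Localizing at $\fm$ and the $\bar t_q$ gives a
direct summand $C_Q$ (see \cite[\S2]{KT}), with
\[
H^*(C_Q\otimes^{\mathbf L}_{\Lambda[T_Q]}\Lambda)=H_Q .
\]
Let $\TT_Q\subset\End_{D(\Lambda[T_Q])}(C_Q)$ be the finite local $\Lambda[T_Q]$-algebra
generated by these operators.
\begin{itemize}
\item[(C)] For each datum $Q$ there is a lift $\rho_Q:G_\Q\to G^\vee(\TT_Q)$ of $\rhobar$
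with the following properties.
\begin{itemize}
\item[(i)] Outside $S\cup Q$ it is unramified and matches the Hecke operators.
\item[(ii)] It is crystalline at $p$. We use this only as follows: a deformation of
$\rho_n$ to $\Lambda[\eps]$ that is conjugate to a specialization of $\rho_Q$ has local
class in $H^1_f(\Q_p,\Ad\rho_n)$.
\item[(iii)] For $q\in Q$, conjugate $\rho_Q|G_{\Q_q}$ to a homomorphism $\psi_q$ into
$T^\vee(\TT_Q)$ for which Frobenius reduces to $\bar t_q$. (This is always possible:
see \S\ref{toral}.) Then, for $u\in\Z_q^\times\subset G_{\Q_q}^{\mathrm{ab}}$ and
$\lambda\in X_*$, the element $\lambda(\psi_q(u))\in\TT_Q$ is the deck transformation
$\lambda(u)\in T_q$.
\end{itemize}
\end{itemize}

\begin{remark}
This is the assumption of \cite[\S6.2, \S6.11]{V}, where local--global compatibility
is required at the level of the derived category, in the form set out in
\cite[\S13]{GV}. Our proof uses that form in an essential way. It does not use the
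further compatibility at Iwahori level that is assumed in \cite[\S6.5]{V}.
\end{remark}

\section{Galois cohomology}\label{sec:galois}

Here we bound the rank of $\V$ from below, define the maps $f_{q,n}$, and draw two
consequences from the Chebotarev theorem. For local duality and the Euler
characteristic formulas we refer to \cite[Chapter I]{Mi}.

\subsection{The Selmer group}\label{selmer}
We use the following results of Bloch and Kato
\cite[3.8, 3.8.4, 4.4, 4.5]{BK}. Let $M$ be a lattice in a crystalline
representation, with filtered module $D$. Then $H^1_f(\Q_p,M)$ is the preimage of
$H^1_f(\Q_p,M\otimes\Q)$, and has rank $\rank H^0(\Q_p,M)+\dim D/F^0D$. The spaces
$H^1_f$ for $M\otimes\Q$ and for its Tate dual are exact annihilators of each other.
For weights as in (B), the group $H^1_f(\Q_p,\Ad\rho_n)$ of Fontaine--Laffaille
extensions is the image of $H^1_f(\Q_p,\Ad\rho)$. In particular it is orthogonal to
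$H^1_f(\Q_p,\Ad^*\rho(1))$.

Let $L\subset H^1(\Z[\frac1S],\Ad^*\rho(1))$ consist of the classes that lie in $H^1_f$ at
$p$, and put $\V=\Hom(L,\Z_p)$.

\begin{lemma}\label{rank}
$L$ is free of rank at least $\delta$, and $L/p$ injects into
$H^1(\Q,\Ad^*\rhobar(1))$.
\end{lemma}

\begin{proof}
By (B), $\Ad^*\rhobar(1)$ has no invariants, so $H^1(\Z[\frac1S],\Ad^*\rho(1))$ is
torsion-free. The submodule $L$ is saturated, because the local condition is. This
gives freeness and injectivity.

Let $c$ be a complex conjugation. By the global Euler characteristic formula, the
ambient $H^1$ has rank at least $\rank(\Ad\rho)^{c}$. This is at least
$|\Phi^+|+\delta$, by \S\ref{involution}. The local condition has corank equal to
$\rank H^1_f(\Q_p,\Ad\rho)=\dim D/F^0D$, where $D$ is the filtered module of $\Ad\rho$.
This is at most $|\Phi^+|$, since the Hodge weights of $\Ad\rho$ are the weights of a
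cocharacter of $G^\vee$ on $\fg$.
\end{proof}

\subsection{The maps $f_{q,n}$}\label{fdef}
Let $q$ be a Taylor--Wiles prime of level $n$. Since $q=1$ in $\Lambda$, restriction to
inertia and class field theory give
\[
\frac{H^1(\Q_q,\Ad\rho_n)}{H^1_\ur(\Q_q,\Ad\rho_n)}
\simeq\Hom\bigl(\F_q^\times,(\Ad\rho_n)^{\Frob_q}\bigr)
\overset{j_q}{\simeq}\Hom(\F_q^\times,\ft\otimes\Lambda)=E_q .
\]
Let $\alpha'$ be the class on the left that corresponds to $\alpha\in E_q$. Elements of
$L$ are unramified at $q$, so the local pairing defines
\[
f_{q,n}:E_q\to\V/p^n=\Hom(L,\Lambda),\qquad
f_{q,n}(\alpha)(\beta)=\langle\alpha',\beta\rangle_q .
\]
Let $f_Q:E_Q\to\V/p^n$ be the sum of these maps. We call $Q$ \emph{ample} if $f_Q$ is
surjective.

\begin{lemma}\label{cheb}
Let $M$ be $\Ad\rhobar$ or $\Ad^*\rhobar(1)$, and let $b:G_\Q\to M$ be a cocycle that is
not a coboundary. Then there is $\gamma\in\Gamma$ such that $\rhobar(\gamma)$ is
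conjugate to a strongly regular element of $T^\vee(k)$ and
$b(\gamma)\notin(\gamma-1)M$.
\end{lemma}

\begin{proof}
By \S\ref{adjoint}, $M\simeq\fg_k$ as a $\Gamma$-module, and $H^0(G^+,M)=H^1(G^+,M)=0$.
As $G^+$ is normal in $\rhobar(\Gamma)$, we also have $H^1(\rhobar(\Gamma),M)=0$. Put
$\Gamma_0=\Gamma\cap\ker\rhobar$. Inflation--restriction for
$G_\Q\supset\Gamma\supset\Gamma_0$ shows that $b|\Gamma_0$ is a nonzero homomorphism. Its
image is stable under $G^+$, so it contains a simple factor $\fg_i$ of $\fg_k$.

Let $\gamma_1\in\Gamma$ be a limit point of Frobenius elements at Taylor--Wiles primes
of increasing level. It acts semisimply on $M$ and has nonzero fixed vectors in
$\fg_i$, so $\fg_i\not\subset(\gamma_1-1)M$. For $\gamma_0\in\Gamma_0$ we have
$b(\gamma_0\gamma_1)=b(\gamma_0)+b(\gamma_1)$. Hence some $\gamma=\gamma_0\gamma_1$ is as
required.
\end{proof}

\begin{corollary}\label{ample}
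For every $n$ there is an ample datum of level $n$ that avoids any given finite set
of primes.
\end{corollary}

\begin{proof}
Let $\beta\in L/p$ be nonzero. Lemmas \ref{rank} and \ref{cheb} and the Chebotarev
theorem give infinitely many Taylor--Wiles primes $q$ of level $n$ such that $\beta$ has
nonzero image in $H^1_\ur(\Q_q,\Ad^*\rhobar(1))$. By local duality this group is dual to
$E_q/p$. So $f_{q,n}(\alpha)(\beta)\neq0$ in $k$ for some $\alpha$. Choose one such prime
for each $\beta$, all distinct. The resulting $f_Q$ is surjective modulo $p$, hence
surjective.
\end{proof}

\begin{corollary}\label{rigid}
Let $\sigma:G_\Q\to G^\vee(\Lambda)$ be a lift of $\rhobar$. Suppose that $\sigma$ and
$\rho_n$ have the same trace, in each algebraic representation, at almost all
Frobenius elements. Then they are conjugate by an element that is trivial
modulo $p$.
\end{corollary}

\begin{proof}
The traces agree on all of $G_\Q$. Suppose that $\sigma\equiv\rho$ modulo $p^j$, with
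$1\leq j<n$. Write $\sigma\equiv(1+p^jb)\rho$ modulo $p^{j+1}$, where $b$ is a cocycle in
$\Ad\rhobar$. By induction it suffices to show that $b$ is a coboundary.

Let $\rhobar(\gamma)$ be conjugate to a strongly regular $t\in T^\vee(k)$; we may suppose
it equal to $t$. All characters of $G^\vee$ have zero derivative at $t$ in the direction
$b(\gamma)$. They also have zero derivative along the second summand of
$\fg_k=\ft_k\oplus(t-1)\fg_k$. Their restrictions to $T^\vee$ span $k[X_*]^W$, and
$T^\vee\to T^\vee/W$ is \'etale at $t$. So the $\ft_k$-component of $b(\gamma)$ vanishes,
that is, $b(\gamma)\in(\gamma-1)\fg_k$. Now apply Lemma \ref{cheb}.
\end{proof}

\section{The reciprocity law}\label{sec:reciprocity}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let the assumptions be as in \S\ref{sec:setup}. Then $\V$ is free of rank $\delta$, and
there is an action of $\V$ on $H$, by endomorphisms of degree $+1$, such that:
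\begin{quote}
$(*)$ For every $n\geq1$, every Taylor--Wiles prime $q$ of level $n$ and every
$\alpha\in H^1(T_q,\Z/p^n)$, the elements $f_{q,n}(\alpha)$ and $\iota_{q,n}(\alpha)$ induce
the same endomorphism of $H^*(Y,\Z/p^n)_\fm$.
\end{quote}
Moreover:
\begin{itemize}
\item[(i)] The action is determined by $(*)$, even if one imposes $(*)$ only for
$q\equiv1$ modulo $p^{a(n)}$, where $a$ is an arbitrary function.
\item[(ii)] The action extends to $\wedge^*\V$, and $\wedge^*\V\otimes H^{\bq}\to H$ is an
isomorphism. In particular $\wedge^*\V\to\End\,H$ is injective.
\item[(iii)] Each element of $\wedge^*\V$ acts on $H$ as an element of the strict global
derived Hecke algebra. In particular $H^{\bq}$ generates $H$ over that algebra.
\end{itemize}
\end{theorem}

The main step is the following relation.

\begin{prop}\label{clifford}
Let $Q$ be a datum of level $n$, and let $\beta\in L$. There is an endomorphism $h_\beta$
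of $H/p^n$, of degree $-1$, such that
\[
h_\beta\,\iota_Q(\alpha)+\iota_Q(\alpha)\,h_\beta=f_Q(\alpha)(\beta)
\qquad\text{for all }\alpha\in E_Q .
\]
\end{prop}

\begin{proof}
By (A) and Lemma \ref{level}, $\TT_Q$ acts by scalars on the nonzero free
$\Lambda$-module $H_Q\simeq H/p^n$. Let $\fp$ be the kernel of the resulting map
$\TT_Q\to\Lambda$. Then $\TT_Q=\Lambda\oplus\fp$, and $\fa$ maps into $\fp$. By Corollary
\ref{rigid} we may conjugate $\rho_Q$ so that it reduces to $\rho_n$ modulo $\fp$.

Since $E_Q$ is dual to $T_Q$, there is a unique $\tau\in T_Q$ such that
\[
\alpha(\tau)=f_Q(\alpha)(\beta)\qquad\text{for all }\alpha\in E_Q .
\]

\emph{Step 1: the image of $\tau-1$ in $\TT_Q$ lies in $\fp^2$.}
Linear forms separate the points of any $\Z/p^n$-module. So it is enough to show that
$\ell(\tau-1)=0$ for each linear form $\ell:\fp/\fp^2\to\Lambda$. Such a form defines an
element $\alpha=(\alpha_q)\in E_Q$ by $\alpha(t)=\ell(t-1)$. It also defines a ring
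homomorphism
\[
\TT_Q\to\Lambda[\eps],\qquad a+x\mapsto a+\eps\ell(x)\quad(a\in\Lambda,\ x\in\fp).
\]
This homomorphism takes $\rho_Q$ to $(1+\eps b)\rho_n$, for a cocycle $b$ with values in
$\Ad\rho_n$. By (C)(iii), the restriction of $b$ to inertia at $q\in Q$ is
$j_q\circ\alpha_q$. In other words, $b$ has class $\alpha_q'$ modulo unramified classes.

The local invariants of $b\cup\beta\in H^2(\Q,\mu_{p^n})$ sum to zero. They vanish at
every place $v\notin Q$:
\begin{itemize}
\item[-] at a prime $v\notin S$, both classes are unramified;
\item[-] at $v=p$, the classes are orthogonal by (C)(ii) and \S\ref{selmer};
\item[-] at $v\in S-\{p\}$, we have $H^1(\Q_v,\Ad\rho_n)=0$ by (B) and the local Euler
characteristic formula;
\item[-] at $v=\infty$, there is no contribution because $p$ is odd.
\end{itemize}
Therefore
\[
0=\sum_{q\in Q}\langle\alpha_q',\beta\rangle_q=f_Q(\alpha)(\beta)=\alpha(\tau)
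=\ell(\tau-1).
\]

\emph{Step 2: the homotopy.}
Represent $C_Q$ by a minimal complex $(C,d)$: a bounded complex of finite free
$\Lambda[T_Q]$-modules with $d\otimes k=0$. Then $C/\fa C$ is a minimal complex over
$\Lambda$ whose cohomology $H_Q$ is free. Its differential is therefore zero. Indeed,
the image of the last nonzero differential would be a direct summand of its
target, and also divisible by $p$. Thus
\[
C/\fa C=H_Q,\qquad dC\subset\fa C .
\]
An element $x\in\fp$ is represented by a chain map $\tilde x:C\to C$. It acts as zero on
$H_Q$, so $\tilde xC\subset\fa C$.

By Step 1 we can write $\tau-1=\sum x_iy_i$ in $\TT_Q$, with $x_i,y_i\in\fp$. Chain
endomorphisms of $C$ that agree in the derived category are homotopic. So there is a
$\Lambda[T_Q]$-linear map $h$ of degree $-1$ with
$\tau-1=dh+hd+\sum\tilde x_i\tilde y_i$. Hence
\begin{equation}\label{homotopy}
\tau-1\equiv dh+hd\pmod{\fa^2}.
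\end{equation}
Let $h_\beta$ be the endomorphism of $C/\fa C=H_Q\simeq H/p^n$ induced by $h$.

\emph{Step 3: the linear term.}
Now let $\alpha\in E_Q$ be arbitrary. Extend scalars along the homomorphism
$\Lambda[T_Q]\to\Lambda[\eps]$, $t\mapsto1+\eps\alpha(t)$, which kills $\fa^2$. After a
choice of bases, $C$ becomes $H_Q\oplus\eps H_Q$, and $d$ becomes $\eps\partial$ for an
endomorphism $\partial$ of $H_Q$. By construction, $\partial$ is the connecting map on $H_Q$
for the sequence
\[
0\to\Lambda\xrightarrow{\ \eps\ }\Lambda[\eps]\to\Lambda\to0
\]
of local systems on $Y_0(Q)$. This extension has class $\alpha$. So $\partial$ is cup
product with $\alpha$, which is $\iota_Q(\alpha)$ by Lemma \ref{level}. The coefficient of
$\eps$ in \eqref{homotopy} now reads
$\alpha(\tau)=\iota_Q(\alpha)h_\beta+h_\beta\iota_Q(\alpha)$.
\end{proof}

\begin{lemma}\label{fock}
Let $E$ be a $\Lambda$-module, and $M\neq0$ a graded $\wedge^*E$-module concentrated in
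degrees $[\bq,\bq+\delta]$. Let $f=(f_1,\dots,f_d):E\to\Lambda^d$ be surjective, with
$d\geq\delta$. Suppose that $h_1,\dots,h_d$ are endomorphisms of $M$ of degree $-1$ with
\[
h_i\alpha+\alpha h_i=f_i(\alpha)\qquad(\alpha\in E).
\]
Then $d=\delta$, the kernel of $f$ acts by zero, and
$\wedge^*(\Lambda^d)\otimes M^{\bq}\to M$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose $e_1,\dots,e_d\in E$ with $f_i(e_j)=\delta_{ij}$. Let $B$ be the exterior algebra
on the $e_i$, with its monomial basis $e_J$.

Let $N\neq0$ be any graded subquotient of $M$ for the operators $e_i$ and $h_i$, with
lowest nonzero degree $m$. The $h_i$ kill $N^m$. So, for $x\in N^m$, the element
$h_ie_Jx$ equals $\pm e_{J-\{i\}}x$ if $i\in J$, and is zero otherwise. Applying the $h_i$
with $i\in J$ to a homogeneous sum $\sum_{|J'|=|J|}e_{J'}x_{J'}$ therefore returns
$\pm x_J$. It follows that $B\otimes N^m\to N$ is injective, and that its image is stable
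under all $e_i$ and $h_i$. In particular $N^{m+d}\neq0$.

Taking $N=M$ gives $d=\delta$ and $m=\bq$. The quotient $M/BM^{\bq}$ lives in degrees
$[\bq+1,\bq+\delta]$, a range too short for a nonzero $N$. So $M=B\otimes M^{\bq}$.

Finally let $f(\alpha)=0$ and $x\in M^{\bq}$. Write $\alpha x=\sum e_ix_i$ with
$x_i\in M^{\bq}$. Then $x_i=h_i\alpha x=f_i(\alpha)x=0$. Thus $\alpha$ kills $M^{\bq}$. It
anticommutes with the $e_i$, so it kills $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $Q$ be an ample datum of level $n$. By Lemma \ref{level}, and because $p$ is odd,
$\iota_Q$ makes $H/p^n$ into a graded $\wedge^*E_Q$-module. Apply Proposition
\ref{clifford} to each member of a basis of $L$. There are at least $\delta$ of these, by
Lemma \ref{rank}. Lemma \ref{fock} now shows that $\rank\V=\delta$, and that
\[
\iota_Q=\mu_Q\circ f_Q
\]
for a unique action $\mu_Q$ of $\V/p^n$ on $H/p^n$. It also shows that this action induces
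an isomorphism
\begin{equation}\label{free}
\wedge^*(\V/p^n)\otimes H^{\bq}/p^n\xrightarrow{\ \sim\ }H/p^n .
\end{equation}

If $Q\subset Q'$ are ample, then $\mu_Q=\mu_{Q'}$ by uniqueness. Hence two disjoint ample
data give the same action, namely that of their union. By Corollary \ref{ample}, any
two ample data are disjoint from a third. So $\mu_Q$ is an action $\mu_n$ that depends
only on $n$. Every Taylor--Wiles prime of level $n$ belongs to an ample datum, so $\mu_n$
satisfies $(*)$ at level $n$.

The maps $f_{q,n}$ and $\iota_{q,n}$ commute with reduction of coefficients. An ample
datum of level $n+1$ is thus ample of level $n$, and $\mu_{n+1}$ reduces to $\mu_n$. The
inverse limit is an action of $\V$ on $H$ that satisfies $(*)$.

Assertion (i) holds because an ample datum of level $\max(n,a(n))$ already determines
the action modulo $p^n$. Assertion (ii) follows from \eqref{free}.

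For (iii), let $v\in\V$. The elements of $A_n$ that restrict to $v$ on $H/p^n$ form a
finite set. It is nonempty, by \S\ref{iota} and the existence of ample data. Since
$H^*(Y,\Z_p)$ is torsion-free and \eqref{Tdef} commutes with reduction of coefficients,
these sets form an inverse system. Any point of its limit is an element of the strict
global derived Hecke algebra that acts on $H$ as $v$. \qed

\subsection{The action of Hecke operators}
We finish by translating $(*)$ back to the operators \eqref{Tdef}. Let $q$ be a
Taylor--Wiles prime of level $n$. There are $|W|$ elements $t\in T^\vee(\Z_p)$ conjugate to
$\rho(\Frob_q)$. Each gives an idempotent $\Theta_q^t$ and a map $f^t_{q,n}$. For
$x\in H/p^n$ we have $\pi^*x=\sum_t\Theta^t_q\pi^*x$. Lemmas \ref{Tformula} and
\ref{level}, together with $(*)$, show that for regular $\lambda$ and $\alpha\in E_q$,
\[
T_{q,\lambda,\alpha}\ \text{ acts on }H/p^n\text{ as }\
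\sum_t\lambda(t)\,f^t_{q,n}(\alpha)\in\V/p^n .
\]
The right-hand side is the class $[q,\lambda,\alpha]$ of \cite{V}. So the final lemma of
\cite[\S8]{V} holds with $N_0(m)=m$.

\appendix

\section{Standard facts about the dual group}

For the reader's convenience we include three well-known facts that were used
above. We continue to suppose that $p>5$ and $p\nmid|W|$.

\subsection{The adjoint module}\label{adjoint}
The prime $p$ is very good for $G^\vee$. Hence $\fg_k$ is self-dual, and its simple
factors are irreducible, nontrivial and pairwise non-isomorphic $G^+$-modules. We
check that $H^1(G^+,\fg_k)=0$.

By inflation and restriction, it suffices to prove the vanishing for the $k$-points
$TU$ of a Borel subgroup of the simply connected cover. As $|T|$ is prime to $p$, a
cocycle $b$ may be taken to vanish on $T$. Then $b(tut^{-1})=t\,b(u)$.

Let $a$ be a simple root, and let $u$ generate its root group. It acts as $\exp(e)$, with
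$e=\mathrm{ad}\,e_a$ and $e^4=0$. Define $v$ by $b(u)=\sum_{i=1}^4e^{i-1}v/i!$. The cocycle
relation gives
\[
b(u^j)=\sum_{i=1}^4 j^i\,e^{i-1}v/i! ,
\]
a polynomial in $j\in k$ of degree less than $p$. Comparing linear terms in
$b(u^{a(t)j})=t\,b(u^j)$ gives $tv=a(t)v$ for $t\in T$.

Let $a'$ be a weight of $\fg$ congruent to $a$ modulo $p-1$. Cartan integers lie in
$[-3,3]$ and $p-1\geq6$. So $\langle a',a^\vee\rangle=2$, and then likewise
$\langle a,a'^\vee\rangle=2$; hence $a'=a$. Thus $v$ lies in the root space of $a$, and
$b(u)=v$.

The simple roots are linearly independent on $\ft_k$. After subtracting the coboundary
of an element of $\ft_k$, the cocycle therefore vanishes on $T$ and on all simple root
groups. These generate $TU$.

\subsection{Involutions}\label{involution}
If $c\in G^\vee(\C)$ and $c^2=1$, then $\dim\fg_\C^c\geq|\Phi^+|+\delta$.

To see this, take an Iwasawa decomposition
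$\fg_\C=\fg_\C^c\oplus\mathfrak{s}\oplus\mathfrak{n}$. Here
$\dim\mathfrak{n}\leq|\Phi^+|$, and $\mathfrak{s}$ consists of semisimple elements negated
by $c$. Invariant polynomials of odd degree vanish on $\mathfrak{s}$, while the basic
invariants have no common zero on $\mathfrak{s}-\{0\}$. So $\dim\mathfrak{s}$ is at most the
number of basic invariants of even degree. It follows that $\dim\fg_\C^c-|\Phi^+|$ is at
least the number of basic invariants of odd degree.

For split $\G$ this number is $\delta$. Indeed both are additive over simple factors,
and both equal $\lfloor m/2\rfloor$ for $A_m$, $1$ for $D_m$ with $m$ odd, $2$ for $E_6$, and
$0$ otherwise.

\subsection{Lifts at a Taylor--Wiles prime}\label{toral}
Let $R$ be a finite local ring with maximal ideal $\fm_R$ and residue field $k$. Any lift
of $\rhobar|G_{\Q_q}$ to $R$ can be conjugated into $T^\vee(R)$, with Frobenius reducing to
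$\bar t_q$.

Indeed, the lift is tame. So it is given by $F,y\in G^\vee(R)$ with $FyF^{-1}=y^q$ and
$y\equiv1$ modulo $\fm_R$. By Hensel's lemma we may suppose that $F\in T^\vee(R)$ lifts
$\bar t_q$. Let $J$ be the ideal generated by the root coordinates $y_a$ of $y$ in the big
cell. Modulo $\fm_RJ$, the relation gives $a(\bar t_q)y_a\equiv qy_a\equiv y_a$. Since
$a(\bar t_q)\neq1$, we get $J=\fm_RJ$, and so $J=0$.

\begin{thebibliography}{99}

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives},
The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem{Br} S.~Brochard, \emph{Proof of de Smit's conjecture: a freeness criterion},
Compos. Math. \textbf{153} (2017).

\bibitem{BIK} S.~Brochard, S.~B.~Iyengar and C.~Khare, \emph{A freeness criterion for
complexes with derived actions}, 2025.

\bibitem{CG} F.~Calegari and D.~Geraghty, \emph{Modularity lifting beyond the
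Taylor--Wiles method}, Invent. Math. \textbf{211} (2018).

\bibitem{F} T.~Feng, \emph{The spectral Hecke algebra}, arXiv:1912.04413.

\bibitem{GV} S.~Galatius and A.~Venkatesh, \emph{Derived Galois deformation rings},
Adv. Math. \textbf{327} (2018); arXiv:1608.07236.

\bibitem{HKP} T.~Haines, R.~Kottwitz and A.~Prasad, \emph{Iwahori--Hecke algebras},
J. Ramanujan Math. Soc. \textbf{25} (2010).

\bibitem{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the
structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES
\textbf{25} (1965).

\bibitem{I} S.~B.~Iyengar, \emph{Commutative algebra inspired by modularity lifting},
arXiv:2510.11875.

\bibitem{KT} C.~Khare and J.~Thorne, \emph{Potential automorphy and the Leopoldt
conjecture}, Amer. J. Math. \textbf{139} (2017).

\bibitem{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

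\bibitem{Mo} D.~Molin, \emph{On derived Galois deformation rings in characteristic $0$
and a conjecture of Venkatesh}, arXiv:2611.28988.

\bibitem{V} A.~Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic
groups}, Forum Math. Pi \textbf{7} (2019); arXiv:1608.07234.

\bibitem{W} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem},
Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
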